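\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
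\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intQ}{\int_0^T\!\!\int_\Omega}

\title{On the negligibility of many small rigid bodies\\ in a compressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $N$ freely moving rigid bodies of diameter at most $r$ and small total mass leave no trace on a viscous isentropic fluid as $r\to0$. The result holds in dimensions $d=2,3$ for every adiabatic exponent $\gamma>d/2$. In the plane, where the question was open even for one disc, we allow $N\le r^{-\kappa}$ for any $\kappa<1$, and the exponent $1$ is optimal. In space, where only a single body had been treated, we allow $\kappa<\frac{6\gamma-9}{7\gamma-9}$. The bodies need not be smooth or separated, they may collide, and their mass densities need not be bounded from below.
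\end{abstract}

\section{Introduction}\label{i}

We consider a compressible viscous fluid that occupies a bounded domain $\Omega\subset\R^d$, $d=2,3$, and carries $N$ rigid bodies of diameter at most $r$. The pressure is isentropic,
\[
p(\vr)=a\vr^\gamma,\qquad a>0,\quad \gamma>\frac d2,
\]
with $\gamma$ in the full range of the existence theory of Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. We show that the fluid ceases to feel the bodies as $r\to0$ if their total mass is small and
\[
N\le r^{-\kappa},\qquad \kappa<1\ \text{ for } d=2,\qquad \kappa<\frac{6\gamma-9}{7\gamma-9}\ \text{ for } d=3.
\]
The precise conditions, which include a lower bound on the volume of each body, are given in Theorem \ref{T} and Corollary \ref{C}.

\subsection{Fluid--structure interaction problem}

The $n$-th body is a compact set $\cS_n$ of positive measure with barycentre at the origin. It has a constant mass density $\vr_n>0$ and mass $M_n=\vr_n|\cS_n|$. At time $t$ it occupies
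\[
\cS_n(t)=\vh_n(t)+\mathbb O_n(t)\cS_n,\qquad \mathbb O_n(t)\in SO(d).
\]
Outside the bodies, the density $\vr$ and the velocity $\vu$ of the fluid obey
\begin{equation}\label{NS}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\bS(\nabla\vu)+\vr\vg,
\end{equation}
where $\vg$ is a given force and
\[
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\eta\Div\vu\,\mathbb I,\qquad\mu>0,\ \eta\ge0 .
\]
The fluid adheres to the wall and to the bodies. Extending $\vu$ by the rigid velocities, we express this as
\begin{equation}\label{noslip}
\vu|_{\partial\Omega}=0,\qquad \vu=\vh_n'+\mathbb O_n'\mathbb O_n^{-1}(x-\vh_n)\ \text{ on }\cS_n(t).
\end{equation}
With $\mathbf n$ the outer normal to the body, Newton's laws read
\begin{align*}
M_n\vh_n''&=\int_{\partial\cS_n(t)}(\bS-p\mathbb I)\mathbf n+\int_{\cS_n(t)}\vr_n\vg,\\
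\frac{\rm d}{{\rm d}t}\int_{\cS_n(t)}\vr_n(x-\vh_n)\wedge\vu&=\int_{\partial\cS_n(t)}(x-\vh_n)\wedge(\bS-p\mathbb I)\mathbf n+\int_{\cS_n(t)}\vr_n(x-\vh_n)\wedge\vg .
\end{align*}

\subsection{Asymptotic limit}

We use the weak solutions of Feireisl \cite{F03}, which exist globally in time for smooth bodies, regardless of collisions. Existence up to the first contact goes back to Desjardins and Esteban \cite{DE}.

For \emph{incompressible} fluids, one shrinking body was studied by Lacave and Takahashi \cite{LT} and He and Iftimie \cite{HI}, among others. Feireisl, Roy and Zarnescu treated clouds with $N\lesssim|\log r|$, first in Newtonian fluids \cite{FRZ3} and then in non--Newtonian ones \cite{FRZ4}. With Bravin \cite{BFRZ}, they recently introduced a method of clusters that reaches $N\approx r^{-d/5}$ balls, up to logarithms.

Much less is known for \emph{compressible} fluids. Bravin and Ne\v casov\'a \cite{BN1} handled one body for $d=3$ and large $\gamma$. To our knowledge, the best result is that of \cite{FRZ2}. It concerns one ball in $\R^3$ and any $\gamma>3/2$, and it requires the density of the ball to be bounded away from zero and to lie between $r^{-\beta_1}$ and $r^{-\beta_2}$, where $2(3-\gamma)/\gamma<\beta_1\le\beta_2<2$. Bounded densities are thus excluded for $\gamma\le3$. The planar problem is stated as open in \cite{FRZ1} and \cite{BN2}, and the result of \cite{FRZ1} needs a vanishing Mach number. The obstruction is the pressure: cutting off a test function near a point calls for a bound on $p$ in $L^{d/(d-1)}$, which is not available for $d=2$. The related work on fixed holes \cite{NO,OP} assumes $\gamma>d$.

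Our starting point is the key idea of \cite{FRZ4}, which originates in \cite{FRZ2,FRZ3}. A test function need not vanish on a free body. It is enough to replace it there by its mean value, and such replacements can be composed at increasing radii to accommodate collisions. We add three ingredients.
\begin{itemize}
\item We average the replacement over the growing balls of Jerrard \cite{Je} and Sandier \cite{Sa}. The bounds for the resulting operator do not depend on the number of balls.
\item We compose a fixed number of operators rather than $N$ of them. Each acts on groups of bodies of a given size and has its own clock.
\item We do not correct the divergence, so no Bogovskii operator is needed. The resulting pressure error is confined to transition layers. We estimate it by applying the same construction to an almost monotone vector field, whose divergence is positive on these layers. Monotone multipliers are familiar from potential estimates for steady flows, see e.g.\ \cite{FGS}.
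\end{itemize}
The outcome is an approximate momentum equation on all of $\Omega$, in which the pressure carries a weight. The compactness method of \cite{Li,FNP,F04} then applies.

Section \ref{w} contains the weak formulation and the main result. The restriction operator is built in Section \ref{r}, and the limit is performed in Section \ref{a}. Optimality is discussed in Section \ref{c}.

\section{Weak formulation, main result}\label{w}

\subsection{Weak formulation}

All fields are extended by zero outside $\Omega$. We write $\vr^S=\sum_n\vr_n\one_{\cS_n(t)}$ for the solid density and reserve $\vr$ for the fluid. A \emph{weak solution} with data $(\vr_0,\vu_0)$ has the following properties.

The functions $\vh_n,\mathbb O_n$ are absolutely continuous, $\cS_n(t)\subset\Ov\Omega$, and $|\cS_n(t)\cap\cS_{n'}(t)|=0$ for $n\ne n'$. Moreover,
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega)),\qquad \vr\vr^S=0,\qquad \vu\in L^2(0,T;W^{1,2}_0(\Omega;\R^d)),
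\]
and \eqref{noslip} holds almost everywhere.

The renormalized equation of continuity
\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-b'(\vr)\vr\big)\Div\vu,\qquad b(\vr)|_{t=0}=b(\vr_0),
\end{equation}
holds weakly in $[0,T)\times\R^d$ for $b(\vr)=\vr$, and for all $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported.

The momentum equation
\begin{multline}\label{mom}
\intQ\Big[(\vr+\vr^S)\big(\vu\cdot\partial_t\bphi+\vu\otimes\vu:\nabla\bphi+\vg\cdot\bphi\big)+p(\vr)\Div\bphi-\bS(\nabla\vu):\nabla\bphi\Big]\\
=-\int_\Omega(\vr_0+\vr^S(0))\vu_0\cdot\bphi(0)
\end{multline}
holds for all $\bphi\in C_c^\infty([0,T)\times\Omega;\R^d)$ whose symmetric gradient vanishes on a neighbourhood of $\{(t,x):x\in\bigcup_n\cS_n(t)\}$.

Finally, let $\mathcal E=\int_\Omega\big[\frac12(\vr+\vr^S)|\vu|^2+\frac{p(\vr)}{\gamma-1}\big]$, and let $\mathcal E_0$ be its value on the data. For a.a.\ $\tau\in(0,T)$,
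\begin{equation}\label{en}
\mathcal E(\tau)+\int_0^\tau\!\!\int_\Omega\bS(\nabla\vu):\nabla\vu\le\mathcal E_0+\int_0^\tau\!\!\int_\Omega(\vr+\vr^S)\vg\cdot\vu .
\end{equation}

In \cite{F03}, equation \eqref{ren} is imposed on $\vr+\vr^S$. This is equivalent, since $\vr^S$ is transported rigidly and $\vr\vr^S=0$. For $N=0$ the definition gives the usual finite energy renormalized weak solutions of \eqref{NS}.

\subsection{Main result}

\begin{Theorem}\label{T}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain, $\gamma>d/2$, and $\vg\in L^\infty((0,T)\times\Omega;\R^d)$. Let $(\vr_\ep,\vu_\ep)_{\ep>0}$ be weak solutions with $N=N_\ep\ge1$ bodies. Assume the following.
\begin{itemize}
\item Each body has diameter at most $r=r_\ep\to0$ and volume at least $v=v_\ep>0$. The total mass of the bodies is $M=M_\ep$.
\item There are fixed numbers $\delta>0$ and $z$, with $z=6$ if $d=3$ and $\frac{2\gamma}{\gamma-1}<z<\infty$ if $d=2$, such that
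\begin{equation}\label{H}
(Nv)^{-\frac1z}(Nr)^{d\left(1-\frac1\gamma-\frac1z\right)}\le r^\delta,\qquad M\le v^{\frac2z}r^\delta .
\end{equation}
\item The data satisfy $\vr_{0,\ep}\to\vr_0$ in $L^1(\Omega)$, $\vr_{0,\ep}\vu_{0,\ep}\to\vr_0\vu_0$ weakly in $L^1(\Omega;\R^d)$, and
\[
\mathcal E_{0,\ep}\to\int_\Omega\Big[\frac12\vr_0|\vu_0|^2+\frac{p(\vr_0)}{\gamma-1}\Big]<\infty .
\]
\end{itemize}
Then, along a subsequence,
\begin{align*}
\vr_\ep&\to\vr\quad\text{in }C_{\rm weak}([0,T];L^\gamma(\Omega))\text{ and strongly in }L^1((0,T)\times\Omega),\\
\vu_\ep&\to\vu\quad\text{weakly in }L^2(0,T;W^{1,2}_0(\Omega;\R^d)),
\end{align*}
where $(\vr,\vu)$ is a finite energy renormalized weak solution of \eqref{NS} in $(0,T)\times\Omega$ with data $(\vr_0,\vu_0)$.
\end{Theorem}

\begin{Corollary}\label{C}
Hypothesis \eqref{H} holds for small $\ep$ in each of the following cases, where $\beta,\lambda,\nu>0$ are arbitrary constants.
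\begin{enumerate}
\item[(i)] $d=2$, $v\ge r^\beta$, $M\le r^\nu$, and $N\le r^{-\kappa}$ with $\kappa<1$.
\item[(ii)] $d=3$, $v\ge\lambda r^3$, $M\le r^{1+\nu}$, and $N\le r^{-\kappa}$ with $\kappa<\frac{6\gamma-9}{7\gamma-9}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In case (i), take $z$ large and $\delta$ small. In case (ii), the left side of the first inequality in \eqref{H} is at most $CN^{7/3-3/\gamma}r^{2-3/\gamma}$, and $v^{1/3}\ge\lambda^{1/3}r$.
\end{proof}

\begin{Remark}
The conditions on $M$ in Corollary \ref{C} are automatic if the densities $\vr_n$ are bounded. For one ball and $d=3$, case (ii) asks only that $\vr_1\le r^{-\beta_2}$ for some $\beta_2<2$. This is the upper bound imposed in \cite{FRZ2}, where $\Omega=\R^3$, and the lower bound is no longer needed.
\end{Remark}

\section{Restriction operator}\label{r}

In this section $\ep$ is small and is dropped from the notation. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\ep$ and of the test function. The constant may depend on a compact set $\cK\subset[0,T)\times\Omega$ containing the support of the latter, and so may the required smallness of $\ep$. The only estimate on the solution used here is
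\begin{equation}\label{uz}
\|\vu\|_{L^2(0,T;L^z)}\lesssim1,
\end{equation}
which follows from \eqref{en}, see \eqref{ub} below.

\subsection{Scales and test functions}

We may assume $\delta\le1$. In both dimensions $z>2\gamma/(\gamma-1)$, so we can define finite positive exponents by
\[
\frac1{s_0}=1-\frac1\gamma-\frac1z>\frac1z,\qquad\frac1{s_1}=\min\Big\{\frac12,\,1-\frac1\gamma-\frac2z\Big\}.
\]
Fix $s\in(s_0,z)$ with $d/s_0-d/s\le\delta/2$. Since $Nv\le|\Omega|$ and $Nr\ge r$, hypothesis \eqref{H} gives
\begin{equation}\label{H2}
Nr\le1,\qquad(Nr)^d\lesssim r^\delta,\qquad(Nv)^{-1/z}(Nr)^{d/s}\le r^{\delta/2}.
\end{equation}
Put $c=\min\{1/s_0-1/s,\,1/(2s_1)\}$. Choose an integer $K$, and then an exponent $q$, such that
\begin{equation}\label{Kq}
K\ge\frac{14}\delta,\quad K^2\ge\frac2{c\delta},\qquad q\ge2s_1,\quad q>d(K+1)K^2,\quad\frac1{\tilde z}:=\frac1z+\frac1q\le\frac1s .
\end{equation}
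None of these numbers depends on $\ep$. For $k=0,\dots,K$, set
\[
\theta=r^{1/K^2},\qquad m=(2N)^{1/K},\qquad N_k=m^k,\qquad\ell_k=2r\,(m/\theta)^k .
\]
For $k<K$, set
\[
\omega_k=\frac N{N_k}\,\ell_{k+1}^d,\qquad\sigma_k(t)=1+(N_kv/2)^{-1/z}\|\vu(t)\|_{L^z}.
\]
We have $1<m\le2r^{-1/K}$, $N_k\le2N$ and $\ell_{k+1}\le4N_kr^{1-2/K}$. Therefore
\[
\omega_k\lesssim r^{-6/K}(Nr)^d(N_k/N)^{d-1}.
\]
Also $\|\sigma_k\|_{L^2(0,T)}\lesssim(N_kv)^{-1/z}$ by \eqref{uz}. As $(d-1)/s>1/z$, we obtain from \eqref{H2}
\begin{equation}\label{om}
\ell_{k+1}^d\lesssim\omega_k\lesssim r^{\delta/2},\qquad
m\,\|\sigma_k\|_{L^2(0,T)}\,\omega_k^{1/s}\lesssim r^{\delta/2-7/K}\le1 .
\end{equation}

We measure test functions in the norms
\[
\|\vf\|_Y=\|\vf\|_{L^s(\R^d)}+\frac{v^{1/z}}m\sup_B\frac1{|B|}\int_B|\vf|,\qquad
\|\bphi\|_X=\|\bphi\|_{L^\infty(0,T;W^{1,q})}+\|\partial_t\bphi\|_{L^2(0,T;Y)},
\]
where the supremum runs over all balls of radius at least $r$. Since $q>d$, the norm $\|\bphi\|_X$ controls $\sup|\bphi|$. By \eqref{om} and the bound on $\sigma_k$,
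\begin{equation}\label{Y}
|\vf(t,x)|\lesssim m\sigma_k(t)\ \text{ and }\ |\{\vf(t,\cdot)\ne0\}|\lesssim\omega_k\quad\Longrightarrow\quad\|\vf\|_{L^2(0,T;Y)}\lesssim1 .
\end{equation}

Let $\mathcal X(\cK)$ be the space of vector fields $\bphi$ supported in $\cK$ with $\|\bphi\|_X<\infty$ and $\Div\bphi\in L^\infty$. Let
\[
\cN(t,x,R)=\#\{n:|\vh_n(t)-x|<R\},\qquad H_k(t)=\{x:\cN(t,x,\ell_k)\ge N_k\}.
\]
We call $\bphi$ \emph{$k$-flat} if, for a.a.\ $t$, $\nabla\bphi(t,\cdot)=0$ a.e.\ in the open set $H_k(t)$. Observe that
\[
H_0(t)=\bigcup_nB(\vh_n(t),2r)\supset\bigcup_n\cS_n(t),\qquad H_K(t)=\emptyset .
\]
Thus $0$-flat fields are constant near each body, and every field is $K$-flat. We call $\bphi$ \emph{thin} if $\bphi(0,\cdot)$ and, for a.a.\ $t$, both $\bphi(t,\cdot)$ and $\partial_t\bphi(t,\cdot)$ vanish outside a set of measure $\lesssim r^{\delta/2}$. This set may depend on $t$.

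\subsection{A static operator}

Fix $k<K$ and write $\ell=\ell_k$, $L=\ell_{k+1}$, so that $m\ell=\theta L$. We assume $\theta\le10^{-4}$. Let $P\subset\R^d$ be a finite set such that
\begin{equation}\label{sparse}
\text{every set of diameter at most $L/4$ contains at most $4m$ points of $P$.}
\end{equation}
The next lemma is a local form of the ball construction of \cite{Je,Sa}.

\begin{Lemma}\label{Lball}
There are finite families $\cB(\tau)$, $0\le\tau\le1$, of disjoint closed balls with the following properties.
\begin{enumerate}
\item[(i)] Each ball $B(y,4\ell)$, $y\in P$, lies in a ball of $\cB(0)$. For $\tau\le\tau'$, each ball of $\cB(\tau)$ lies in a ball of $\cB(\tau')$.
\item[(ii)] Except at finitely many values of $\tau$, the centres do not move and the radii satisfy ${\rm d}R/{\rm d}\tau=R$.
\item[(iii)] A ball $B\in\cB(\tau)$ has radius $4\ell e^\tau\#(P\cap B)$, and $1\le\#(P\cap B)\le4m$.
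\end{enumerate}
In particular, all radii lie in $[4\ell,16e\,m\ell]$ and all diameters are at most $L/100$.
\end{Lemma}

\begin{proof}
Start with the closed balls of radius $4\ell$ centred at the points of $P$. Whenever two balls meet, replace them by one ball that contains both and whose radius is the sum of their radii. Repeat until the family is disjoint. Then dilate the balls as in (ii) until two of them touch, merge again, and continue. There are at most $\#P$ mergers.

A ball formed from $i$ initial balls has radius $4\ell e^\tau i$ and contains their centres. Suppose some merger gives $i>4m$, and take the first one. Then $i\le8m$, so the new ball has diameter at most $64e\theta L<L/4$. This contradicts \eqref{sparse}.
\end{proof}

For a continuous field $\vf$ and a ball $B$, let $\vf_B$ denote either the mean of $\vf$ over $B$ or the value of $\vf$ at the centre of $B$. Define
\[
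\vf^\tau=\begin{cases}\vf_B&\text{on }B\in\cB(\tau),\\ \vf&\text{elsewhere.}\end{cases}
\]
We denote $\int_0^1\vf^\tau\,{\rm d}\tau$ by $E\vf$ if means are used, and by $\widetilde E\vf$ if central values are used. The operator $E$ is also defined on $L^s$.

Between two mergers, the boundary of each ball sweeps an open annulus. These annuli are pairwise disjoint by (i) and (ii). Let $A$ be their union. For $x\in A$, let $B_x$ be the ball whose boundary passes through $x$, and let $c_x$ be its centre. Put
\[
w(x)=\big|\{\tau\in[0,1]:x\notin\textstyle\bigcup\cB(\tau)\}\big| .
\]

\begin{Lemma}\label{LE}
Let $\vf\in W^{1,q}(\R^d;\R^d)$. Then
\begin{equation}\label{grad}
\nabla E\vf=w\nabla\vf+\one_A\,\frac{(\vf(x)-\vf_{B_x})\otimes(x-c_x)}{|x-c_x|^2}.
\end{equation}
The field $E\vf$ equals $\vf$ outside $\bigcup\cB(1)$. It is constant on $B(y,4\ell)$ whenever $y\in P$ or $\vf$ is constant on $B(y,L/16)$. All of this holds for $\widetilde E$ as well. Finally, $\|E\vf\|_Y\le2\|\vf\|_Y$ for every $\vf\in L^s$.
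\end{Lemma}

\begin{proof}
The distributional gradient of $\vf^\tau$ consists of $\nabla\vf$ outside the balls and of the surface measures $(\vf-\vf_B)\otimes\mathbf n\,{\rm d}S$ on the spheres $\partial B$. Integrate in $\tau$. Since ${\rm d}\tau={\rm d}R/R$, polar coordinates on each annulus give \eqref{grad}.

If $y\in P$, then each $\vf^\tau$ is constant on $B(y,4\ell)$ by (i). For arbitrary $y$, a ball of $\cB(\tau)$ that meets $B(y,4\ell)$ is contained in $B(y,L/16)$. So $\vf^\tau=\vf$ on $B(y,4\ell)$ if $\vf$ is constant on $B(y,L/16)$.

When means are used, $\|\vf^\tau\|_{L^s}\le\|\vf\|_{L^s}$ by Jensen's inequality. Also $|\vf^\tau|\le|\vf|+\max_{B\in\cB(\tau)}|\vf_B|$, and all radii exceed $r$. This gives the bound in $Y$.
\end{proof}

\subsection{The moving operator}

The following proposition turns $(k+1)$-flat fields into $k$-flat ones. It also supplies a test function $\vW$ that will control the error in the divergence.

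\begin{Proposition}\label{PR}
Let $0\le k<K$. There are a linear operator $\vR_k$ and a measurable function $w_k(t,x)\in[0,1]$, with $|\{w_k(t,\cdot)\ne1\}|\lesssim r^{\delta/2}$, for which the following holds. For every compact $\cK\subset[0,T)\times\Omega$ there are a compact $\cK'\subset[0,T)\times\Omega$ independent of $\ep$, a measurable function $\Lambda\ge0$, and a field $\vW\in\mathcal X(\cK')$ such that:
\begin{enumerate}
\item[(i)] If $\bphi\in\mathcal X(\cK)$ is $(k+1)$-flat, then $\vR_k\bphi\in\mathcal X(\cK')$ is $k$-flat, $\vR_k\bphi-\bphi$ is thin, and
\begin{align}
\|\vR_k\bphi\|_X&\lesssim r^{-d/q}\|\bphi\|_X,\label{R1}\\
|\Div\vR_k\bphi-w_k\Div\bphi|&\lesssim r^{-d/q}\|\bphi\|_X\,\Lambda\quad\text{a.e.}\label{R2}
\end{align}
\item[(ii)] The field $\vW$ is $k$-flat and thin, and
\begin{equation}\label{R3}
\|\vW\|_X\lesssim1,\qquad\Div\vW\ge\Lambda-C\theta\quad\text{a.e.}
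\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{Step 1: Time slots.} Let $Z(t)=\int_0^t\sigma_k$. For $j=0,\dots,\lceil Z(T)/\ell\rceil$, put
\[
\vartheta_j(t)=\big(1-|Z(t)/\ell-j|\big)_+,\qquad I_j=\{t\in[0,T]:|Z(t)/\ell-j|\le1\},
\]
and define $t_j$ by $Z(t_j)=\min\{j\ell,Z(T)\}$. Then $\sum_j\vartheta_j=1$ and $|\vartheta_j'|\le\one_{I_j}\sigma_k/\ell$. Each $t$ lies in at most three slots $I_j$. We claim that
\begin{equation}\label{move}
\#\{n:|\vh_n(t)-\vh_n(t_j)|>\ell\}<N_k/2\qquad\text{for }t\in I_j .
\end{equation}
By \eqref{noslip}, $\vh_n'$ is the mean of $\vu$ over $\cS_n(t)$. Hence $v|\vh_n'|^z\le\int_{\cS_n(t)}|\vu|^z$. The bodies do not overlap, so every nonempty set $J$ of indices satisfies
\begin{equation}\label{speed}
\frac1{\#J}\sum_{n\in J}|\vh_n'|\le(v\,\#J)^{-1/z}\|\vu\|_{L^z}.
\end{equation}
If $\#J\ge N_k/2$, the mean displacement of these bodies between $t_j$ and $t$ is therefore at most $|Z(t)-Z(t_j)|\le\ell$. This proves \eqref{move}.

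\medskip\noindent
\textbf{Step 2: Crowded and sparse points.} Let $\widehat P_j$ be a maximal subset of $\{x:\cN(t_j,x,2\ell)\ge N_k/2\}$ whose points are at mutual distance at least $4\ell$. The open balls $B(y,2\ell)$, $y\in\widehat P_j$, are disjoint, so $\#\widehat P_j\le2N/N_k$. By \eqref{move} and maximality,
\begin{equation}\label{cover}
H_k(t)\subset\bigcup_{y\in\widehat P_j}B(y,4\ell)\qquad\text{for }t\in I_j .
\end{equation}
Call $y\in\widehat P_j$ \emph{crowded} if $\cN(t_j,y,L/2)\ge2N_{k+1}$, and \emph{sparse} otherwise.

Let $y$ be crowded, $t\in I_j$ and $|x-y|<L/4$. Then \eqref{move} gives $\cN(t,x,L)\ge2N_{k+1}-N_k/2\ge N_{k+1}$. Thus
\begin{equation}\label{crowd}
B(y,L/4)\subset H_{k+1}(t)\qquad\text{for crowded }y\text{ and }t\in I_j .
\end{equation}

Let $y$ be sparse. The disjoint balls $B(y',2\ell)$ with $y'\in\widehat P_j$ and $|y'-y|\le L/4$ lie in $B(y,L/2)$. Each contains at least $N_k/2$ barycentres at time $t_j$, so there are fewer than $4m$ of them. Hence the set $P_j$ of sparse points satisfies \eqref{sparse}.

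Let $\cB_j$, $E_j$, $\widetilde E_j$, $A_j$, $w^j$ be the objects of the preceding subsection for $P=P_j$. All their balls lie in
\[
G_j=\bigcup_{y\in P_j}B(y,L),\qquad|G_j|\lesssim\omega_k .
\]
Combining \eqref{cover} with Lemma \ref{LE}, we obtain the following fact:
\begin{equation}\label{flat}
\begin{gathered}
\text{if $\vf$ is constant on $B(y,L/16)$ for each crowded $y\in\widehat P_j$,}\\
\text{then $\nabla E_j\vf=\nabla\widetilde E_j\vf=0$ in $H_k(t)$ for all $t\in I_j$.}
\end{gathered}
\end{equation}

\medskip\noindent
\textbf{Step 3: The operator.} Set
\[
\vR_k\bphi(t)=\sum_j\vartheta_j(t)\,E_j[\bphi(t)],\qquad w_k=\sum_j\vartheta_j\,w^j .
\]
The weight $w^j$ equals $1$ outside $G_j$, so \eqref{om} gives the assertion on $w_k$. For the same reason, $\vR_k\bphi-\bphi=\sum_j\vartheta_j(E_j\bphi-\bphi)$ is thin. If $\bphi$ is $(k+1)$-flat, then $\vR_k\bphi$ is $k$-flat by \eqref{crowd} and \eqref{flat}.

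On a ball $B$ of radius $R\ge r$, Morrey's inequality gives
\begin{equation}\label{morrey}
\sup_B|\bphi-\bphi_B|\lesssim R^{1-d/q}\|\nabla\bphi\|_{L^q}\le R\,r^{-d/q}\|\bphi\|_X .
\end{equation}
So the last term in \eqref{grad} is $\lesssim r^{-d/q}\|\bphi\|_X$, and
\[
|E_j\bphi-\bphi|\lesssim m\ell\,r^{-d/q}\|\bphi\|_X\one_{G_j}.
\]
This bounds $\vR_k\bphi$ in $L^\infty(0,T;W^{1,q})$ and shows that its divergence is bounded. Since $\sum_j\vartheta_j'=0$,
\[
\partial_t\vR_k\bphi=\sum_j\vartheta_jE_j[\partial_t\bphi]+\sum_j\vartheta_j'\,(E_j\bphi-\bphi).
\]
Lemma \ref{LE} bounds the first sum in $L^2(0,T;Y)$. The second sum is pointwise $\lesssim m\sigma_kr^{-d/q}\|\bphi\|_X$, and \eqref{Y} applies to it. This proves \eqref{R1}.

Fix $\psi\in C_c^\infty([0,T)\times\Omega)$ with $0\le\psi\le1$ and $\psi=1$ near $\cK$. Let $\cK'\subset[0,T)\times\Omega$ be a compact neighbourhood of $\operatorname{supp}\psi$. The operators $E_j,\widetilde E_j$ enlarge supports by at most $L/100$, and $L\to0$. Hence all fields in this proof are supported in $\cK'$. Put
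\[
\xi_j(x)=\min\Big\{1,\Big(\frac{16}L\operatorname{dist}(x,\widehat P_j\setminus P_j)-1\Big)_+\Big\},
\]
with $\xi_j=1$ if there are no crowded points, and define
\[
A_j^*(t)=\{x\in A_j:\psi(t,\cdot)\,\xi_j\equiv1\text{ on }B_x\},\qquad\Lambda=\sum_j\vartheta_j\one_{A_j^*(t)} .
\]
Let $t\in I_j$ and $x\in A_j$, and suppose that $\bphi(t,\cdot)$ is not constant on $B_x$. Then $B_x$ meets the support of $\bphi(t,\cdot)$. By \eqref{crowd}, it is not contained in any ball $B(y,L/4)$ with $y$ crowded. Its diameter is at most $L/100$, so $x\in A_j^*(t)$. Thus the last term in \eqref{grad} vanishes outside $A_j^*(t)$, and \eqref{R2} follows from \eqref{morrey}.

\medskip\noindent
\textbf{Step 4: The field $\vW$.} Let $(\zeta_Q)$ be a smooth nonnegative partition of unity on $\R^d$ with bounded overlap, $\operatorname{diam}\operatorname{supp}\zeta_Q\le L/8$ and $|\nabla\zeta_Q|\lesssim1/L$. Consider the balls of $\cB_j(1)$ that meet $\operatorname{supp}\zeta_Q$. Let $D_{j,Q,i}\subset\R$ be the union of their projections on the $i$-th axis. These balls lie in a set of diameter at most $L/4$. By \eqref{sparse} and Lemma \ref{Lball}(iii), $|D_{j,Q,i}|\lesssim m\ell=\theta L$. Define
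\[
\vV_{j,Q}(x)=\Big(\big|D_{j,Q,i}\cap(-\infty,x_i)\big|\Big)_{i=1}^d,\qquad
\vV_j(t,x)=\psi(t,x)\,\xi_j(x)\sum_Q\zeta_Q(x)\vV_{j,Q}(x).
\]
The field $\vV_j$ vanishes outside $G_j$, and also on $B(y,L/16)$ for every crowded $y$. It satisfies $|\vV_j|+|\partial_t\vV_j|\lesssim\theta L$.

The gradient of $\vV_{j,Q}$ is diagonal with entries $0$ or $1$. It is the identity matrix a.e.\ on every ball of $\cB_j(1)$ that meets $\operatorname{supp}\zeta_Q$. Derivatives falling on $\psi\xi_j\zeta_Q$ contribute $O(\theta)$. Consequently $|\nabla\vV_j|\lesssim1$, and for all unit vectors $\mathbf e$,
\[
\mathbf e\cdot\nabla\vV_j\,\mathbf e\ge\psi\,\xi_j\one_{\bigcup\cB_j(1)}-C\theta\quad\text{a.e.}
\]
In particular, $\Div\vV_j\ge-C\theta$. For $x\in A_j$, we mollify and integrate this inequality along the radius of $B_x$ from $c_x$ to $x$. This gives
\[
\frac{(\vV_j(t,x)-\vV_j(t,c_x))\cdot(x-c_x)}{|x-c_x|^2}\ge\one_{A_j^*(t)}(x)-C\theta .
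\]
Now set
\[
\vW(t)=\sum_j\vartheta_j(t)\,\widetilde E_j[\vV_j(t)].
\]
The trace of \eqref{grad}, with central values, yields $\Div\vW\ge\Lambda-C\theta$. The same formula gives $|\vW|+|\nabla\vW|\lesssim1$. The field $\vW$ is $k$-flat by \eqref{flat}. At time $t$, both $\vW$ and $\partial_t\vW$ vanish outside the sets $G_j$ with $t\in I_j$, so $\vW$ is thin. Finally,
\[
|\partial_t\vW|\lesssim\theta L\,(1+\sigma_k/\ell)\lesssim m\sigma_k,
\]
and \eqref{Y} completes the proof of \eqref{R3}.
\end{proof}

\section{Asymptotic limit: Proof of Theorem \ref{T}}\label{a}

The total mass is bounded, since $M\lesssim r^\delta$. With $\bar\mu=\mu(2-2/d)+\eta\ge\mu$, integration by parts gives
\begin{equation}\label{visc}
\int_\Omega\bS(\nabla\vu):\nabla\bphi=\mu\int_\Omega\nabla\vu:\nabla\bphi+(\bar\mu-\mu)\int_\Omega\Div\vu\,\Div\bphi
\end{equation}
for $\vu,\bphi\in W_0^{1,2}$. Hence \eqref{en} and Gronwall's lemma yield
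\begin{equation}\label{ub}
\|\vr_\ep\|_{L^\infty L^\gamma}+\|(\vr_\ep+\vr_\ep^S)|\vu_\ep|^2\|_{L^\infty L^1}+\|\vu_\ep\|_{L^2W_0^{1,2}}\lesssim1 .
\end{equation}
Here the first exponent refers to time and the second to space. This proves \eqref{uz}. By H\"older's inequality,
\begin{equation}\label{ub2}
\|\vr_\ep\vu_\ep\|_{L^\infty L^{\frac{2\gamma}{\gamma+1}}}+\|\vr_\ep\vu_\ep\|_{L^2L^{s_0'}}+\|\vr_\ep\vu_\ep\otimes\vu_\ep-\bS(\nabla\vu_\ep)\|_{L^1L^{s_1'}}\lesssim1 .
\end{equation}

\subsection{Removing the bodies}

We collect the fluid terms in \eqref{mom}, other than the pressure, in the functional
\[
\cF_\ep(\bphi)=\intQ\Big[\vr_\ep\vu_\ep\cdot\partial_t\bphi+\big(\vr_\ep\vu_\ep\otimes\vu_\ep-\bS(\nabla\vu_\ep)\big):\nabla\bphi+\vr_\ep\vg\cdot\bphi\Big]+\int_\Omega\vr_{0,\ep}\vu_{0,\ep}\cdot\bphi(0).
\]
By \eqref{ub} and \eqref{ub2},
\begin{equation}\label{Fb}
|\cF_\ep(\bphi)|\lesssim\|\partial_t\bphi\|_{L^2L^{s_0}}+\|\nabla\bphi\|_{L^\infty L^{s_1}}+\|\bphi\|_{L^\infty L^{\frac{2\gamma}{\gamma-1}}}.
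\end{equation}
For a thin field, H\"older's inequality on the support gains the factor $(r^{\delta/2})^c$ in each term. By \eqref{Kq} this factor is at most $\theta$. Thus
\begin{equation}\label{thin}
|\cF_\ep(\bphi)|\lesssim\theta\|\bphi\|_X\qquad\text{for thin }\bphi .
\end{equation}

\begin{Proposition}\label{Pmom}
There are $\alpha>0$ and measurable functions $\chi_\ep(t,x)\in[0,1]$ with $|\{\chi_\ep\ne1\}|\to0$ such that, for every compact $\cK\subset[0,T)\times\Omega$ and all small $\ep$,
\begin{equation}\label{app}
\Big|\cF_\ep(\bphi)+\intQ\chi_\ep\,p(\vr_\ep)\Div\bphi\Big|\le C(\cK)\,r^\alpha\big(\|\bphi\|_{L^\infty W^{1,q}}+\|\partial_t\bphi\|_{L^2L^{\tilde z}}\big).
\end{equation}
This holds for all $\bphi$ supported in $\cK$ for which $\Div\bphi$ is bounded and the right side is finite.
\end{Proposition}

\begin{proof}
We omit $\ep$ and write $p=p(\vr)$. Put $\chi_0=1$ and $\chi_{k+1}=\chi_kw_k$. We prove by induction on $k$ that, for every compact $\cK$ and every $k$-flat $\bphi\in\mathcal X(\cK)$,
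\begin{equation}\label{ind}
\Big|\cF(\bphi)+\intQ\chi_k\,p\Div\bphi\Big|\lesssim\theta\,r^{-kd/q}\|\bphi\|_X .
\end{equation}

\emph{The case $k=0$.} Extend $\bphi$ evenly to $t<0$ and mollify it in space and time. The $\vh_n$ are continuous and $\cS_n(t)\subset\Ov{B}(\vh_n(t),r)$. So the mollified fields have zero gradient near the bodies and are admissible in \eqref{mom}. We may remove the mollification by \eqref{ub2}, because $p\in L^1$ and $\Div\bphi\in L^\infty$. Thus \eqref{mom} holds for $\bphi$.

It remains to estimate the terms containing $\vr^S$. The convective one vanishes. The force and the initial momentum contribute $\lesssim M^{1/2}\|\bphi\|_X$. For a.a.\ $t$, the field $\partial_t\bphi(t,\cdot)$ is constant on $B(\vh_n(t),2r)$, so its modulus there is at most $mv^{-1/z}\|\partial_t\bphi(t)\|_Y$. Moreover, $\int_{\cS_n(t)}\vr_n\vu=M_n\vh_n'$. Using \eqref{speed} with $\#J=1$, and then \eqref{H}, we find
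\[
\Big|\intQ\vr^S\vu\cdot\partial_t\bphi\Big|\lesssim m\,Mv^{-2/z}\|\bphi\|_X\lesssim r^{\delta-1/K}\|\bphi\|_X .
\]
All these contributions are $\lesssim\theta\|\bphi\|_X$.

\emph{From $k$ to $k+1$.} Given $\cK$, take $\cK'$, $\Lambda$ and $\vW$ from Proposition \ref{PR}. First apply \eqref{ind}, on $\cK'$, to $\vW$. By \eqref{R3}, \eqref{thin} and the bound on $p$ in $L^1$,
\begin{equation}\label{layer}
\intQ\chi_k\,p\,\Lambda\le\intQ\chi_k\,p\Div\vW+C\theta\intQ p\lesssim\theta\,r^{-kd/q}.
\end{equation}
Now let $\bphi\in\mathcal X(\cK)$ be $(k+1)$-flat, and write
\begin{align*}
\cF(\bphi)+\intQ\chi_{k+1}p\Div\bphi={}&\Big[\cF(\vR_k\bphi)+\intQ\chi_k\,p\Div\vR_k\bphi\Big]-\cF(\vR_k\bphi-\bphi)\\
&-\intQ\chi_k\,p\,\big(\Div\vR_k\bphi-w_k\Div\bphi\big).
\end{align*}
Estimate the bracket by \eqref{ind} and \eqref{R1}, the second term by \eqref{thin} and \eqref{R1}, and the third by \eqref{R2} and \eqref{layer}. Each is $\lesssim\theta r^{-(k+1)d/q}\|\bphi\|_X$. This completes the induction.

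Every field is $K$-flat, so we take $\chi=\chi_K$. It differs from $1$ on a set of measure $\lesssim r^{\delta/2}$. Since $v\lesssim r^d$ and $s\le\tilde z$, we have $\|\vf\|_Y\lesssim r^{-d/q}\|\vf\|_{L^{\tilde z}}$ for $\vf$ supported in $\Omega$. Hence \eqref{app} holds with $\alpha=K^{-2}-(K+1)d/q$, which is positive by \eqref{Kq}.
\end{proof}

The rest of the proof follows the method of \cite{Li,FNP,F04}. We give the details because of the weight and the error term in \eqref{app}.

\subsection{Pressure estimates}

Let $T_j(\vr)=j\,T_1(\vr/j)$, where $T_1$ is smooth and concave, $T_1(\vr)=\vr$ on $[0,1]$, and $T_1=2$ on $[3,\infty)$. Let $\Delta^{-1}$ denote the Newtonian potential on $\R^d$.

Suppose that $b$ is a bounded function admissible in \eqref{ren}, and that
\[
|b(\vr)|+|\vr b'(\vr)|\le C_b(1+\vr)^{\gamma/q}.
\]
Put
\begin{equation}\label{Adef}
b_\ep=b(\vr_\ep),\qquad c_\ep=\big(b(\vr_\ep)-b'(\vr_\ep)\vr_\ep\big)\Div\vu_\ep,\qquad\vA_\ep=\nabla\Delta^{-1}b_\ep .
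\end{equation}
By \eqref{ren},
\[
\partial_t\vA_\ep=-\nabla\Delta^{-1}\Div(b_\ep\vu_\ep)+\nabla\Delta^{-1}c_\ep .
\]
The functions $b_\ep$, $b_\ep\vu_\ep$ and $c_\ep$ are bounded in $L^\infty L^q$, $L^2L^{\tilde z}$ and $L^2L^{2q/(q+2)}$, respectively. Since $1/2-1/d\le1/z$, the Calder\'on--Zygmund and Sobolev inequalities give
\begin{equation}\label{Ab}
\|\psi\vA_\ep\|_{L^\infty W^{1,q}}+\|\partial_t(\psi\vA_\ep)\|_{L^2L^{\tilde z}}\le C(\psi)\,C_b
\end{equation}
for every $\psi\in C_c^\infty([0,T)\times\Omega)$. Moreover, $\Div(\psi\vA_\ep)=\psi b_\ep+\nabla\psi\cdot\vA_\ep$ is bounded. So $\psi\vA_\ep$ is admissible in \eqref{app}.

Take $\psi\ge0$ and $b=(1+T_j)^{\gamma/q}-1$, for which $C_b$ does not depend on $j$. From \eqref{app}, \eqref{Fb} and \eqref{Ab} we get
\[
\intQ\psi\,\chi_\ep p(\vr_\ep)\,b(\vr_\ep)\lesssim1+\intQ p(\vr_\ep)|\nabla\psi||\vA_\ep|\lesssim1 .
\]
Letting $j\to\infty$ bounds $\chi_\ep\vr_\ep^{\gamma+\gamma/q}$ locally in $L^1$. As $\chi_\ep\le1$, it follows that
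\begin{equation}\label{pb}
\chi_\ep p(\vr_\ep)\ \text{ is bounded in }L^{1+1/q}(\cK)\text{ for every compact }\cK\subset[0,T)\times\Omega .
\end{equation}

\subsection{Limit in the momentum equation}

We pass to subsequences without relabelling. By \eqref{ren}, \eqref{ub} and \eqref{pb},
\[
\vr_\ep\to\vr\text{ in }C_{\rm weak}([0,T];L^\gamma),\qquad\vu_\ep\rightharpoonup\vu\text{ in }L^2W_0^{1,2},\qquad\chi_\ep p(\vr_\ep)\rightharpoonup\Ov p\text{ in }L_{\rm loc}^{1+1/q}.
\]
Because $\gamma>d/2$, we have $\frac{2\gamma}{\gamma+1}>\frac{2d}{d+2}$. So $L^{2\gamma/(\gamma+1)}(\Omega)$ and $L^\gamma(\Omega)$ embed compactly in $W^{-1,2}(\Omega)$. Hence $\vr_\ep\vu_\ep\rightharpoonup\vr\vu$, and the limit satisfies the equation of continuity.

Let $\boldsymbol\Phi\in C_c^\infty(\Omega;\R^d)$, $T'<T$, and $f_\ep(t)=\int_\Omega\vr_\ep\vu_\ep\cdot\boldsymbol\Phi$. Use \eqref{app} with $\bphi=\phi(t)\boldsymbol\Phi(x)$. It shows that $f_\ep'$ is the sum of a term bounded in $L^2(0,T')$ and a term tending to zero in $W^{-1,2}(0,T')$. The bounded family $(f_\ep)$ is therefore precompact in $L^2(0,T')$. A diagonal argument and \eqref{ub2} give
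\begin{equation}\label{mc}
\vr_\ep\vu_\ep(t)\rightharpoonup\vr\vu(t)\text{ in }L^{\frac{2\gamma}{\gamma+1}}\text{ for a.a. }t,\qquad\vr_\ep\vu_\ep\to\vr\vu\text{ in }L^2W^{-1,2}.
\end{equation}
Since $z>2\gamma/(\gamma-1)$, the tensors $\vr_\ep\vu_\ep\otimes\vu_\ep$ are bounded in $L^2L^\beta$ for some $\beta>1$. By \eqref{mc} they converge weakly to $\vr\vu\otimes\vu$.

Let $\cF$ now denote the functional formed with $(\vr,\vu)$ and $(\vr_0,\vu_0)$. Passing to the limit in \eqref{app}, we obtain
\begin{equation}\label{lim}
\cF(\bphi)+\intQ\Ov p\,\Div\bphi=0
\end{equation}
for smooth $\bphi$. By mollification, this extends to the test functions of Proposition \ref{Pmom}.

\subsection{Identifying the pressure}

Take $b=T_j$ in \eqref{Adef}. Bars will denote weak limits. By \eqref{ren}, $b_\ep\to\Ov b$ in $C_{\rm weak}([0,T];L^\beta)$ for all finite $\beta$. Also $c_\ep\rightharpoonup\Ov c$ in $L^2$, and
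\[
\partial_t\Ov b+\Div(\Ov b\,\vu)=\Ov c .
\]
Consequently, $\vA_\ep\to\vA=\nabla\Delta^{-1}\Ov b$ uniformly on $[0,T]\times\Ov\Omega$.

Let $\psi\in C_c^\infty((0,T)\times\Omega)$ and $\cR_{il}=\partial_i\partial_l\Delta^{-1}$. Insert $\psi\vA_\ep$ in \eqref{app}. By \eqref{Ab}, the error tends to zero. Using \eqref{visc} and the symmetry of $\cR_{il}$, and summing over repeated indices, we arrive at
\[
\intQ\psi\big(\chi_\ep p(\vr_\ep)-\bar\mu\Div\vu_\ep\big)b_\ep+J_1+J_2+J_3+J_4\to0,
\]
where
\begin{align*}
J_1&=\intQ\Big[\vr_\ep\vu_\ep(\partial_t\psi+\vu_\ep\cdot\nabla\psi)+\chi_\ep p(\vr_\ep)\nabla\psi+\psi\vr_\ep\vg\\
&\hspace{3cm}-\mu(\nabla\psi\cdot\nabla)\vu_\ep-(\bar\mu-\mu)\Div\vu_\ep\nabla\psi\Big]\cdot\vA_\ep,\\
J_2&=\mu\intQ\big[u_\ep^i\,\partial_l\psi\,\cR_{il}b_\ep-b_\ep\vu_\ep\cdot\nabla\psi\big],\qquad
J_3=\intQ\psi\vr_\ep\vu_\ep\cdot\nabla\Delta^{-1}c_\ep,\\
J_4&=\intQ u_\ep^l\big(\psi\vr_\ep u_\ep^i\,\cR_{il}b_\ep-b_\ep\,\cR_{il}[\psi\vr_\ep u_\ep^i]\big).
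\end{align*}
Inserting $\psi\vA$ in \eqref{lim} gives the same identity for the limit quantities, with zero on the right.

Each $J_i$ converges to its counterpart. For $J_1$ this follows from the uniform convergence of $\vA_\ep$. For $J_2$, note that $b_\ep$ and $\cR_{il}b_\ep$ converge strongly in $L^2W^{-1,2}(\Omega)$. For $J_3$, use \eqref{mc} and the weak convergence of $\psi\nabla\Delta^{-1}c_\ep$ in $L^2W_0^{1,2}$.

For $J_4$ we use the commutator lemma \cite[Chapter 6]{F04}: if $f_\ep\rightharpoonup f$ in $L^{\beta_1}(\R^d)$ and $g_\ep\rightharpoonup g$ in $L^{\beta_2}(\R^d)$, with finite exponents satisfying $1/\beta=1/\beta_1+1/\beta_2<1$, then
\[
f_\ep\cR_{il}g_\ep-g_\ep\cR_{il}f_\ep\rightharpoonup f\cR_{il}g-g\cR_{il}f\quad\text{in }L^\beta .
\]
By \eqref{mc}, it applies for a.a.\ $t$ with some $\beta>2d/(d+2)$. The commutator in $J_4$ is bounded in $L^\infty L^\beta$, so it converges strongly in $L^2W^{-1,2}(\Omega)$. This suffices, and we conclude that
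\begin{equation}\label{evf}
\Ov{\chi\,p(\vr)T_j(\vr)}-\Ov p\;\Ov{T_j(\vr)}=\bar\mu\Big(\Ov{T_j(\vr)\Div\vu}-\Ov{T_j(\vr)}\Div\vu\Big)\quad\text{a.e. in }(0,T)\times\Omega .
\end{equation}

We now eliminate the weight. Let $\langle\cdot\rangle$ denote integration in $\lambda$ against the Young measure of $(\vr_\ep)$. The functions $\tilde\vr_\ep=\chi_\ep^{1/\gamma}\vr_\ep$ agree with $\vr_\ep$ outside sets of vanishing measure, so they generate the same Young measure. Moreover, $p(\tilde\vr_\ep)=\chi_\ep p(\vr_\ep)$ is locally equi-integrable by \eqref{pb}. Therefore
\begin{equation}\label{ym}
\Ov p=\langle p(\lambda)\rangle,\qquad\Ov{\chi\,p(\vr)T_j(\vr)}=\langle p(\lambda)T_j(\lambda)\rangle .
\end{equation}
The left side of \eqref{evf} thus equals
\[
\big\langle(p(\lambda)-p(\vr))(T_j(\lambda)-T_j(\vr))\big\rangle+\big(\langle p\rangle-p(\vr)\big)\big(T_j(\vr)-\langle T_j\rangle\big).
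\]
The last product is nonnegative by Jensen's inequality. Hence
\begin{equation}\label{osc}
a\big\langle|T_j(\lambda)-T_j(\vr)|^{\gamma+1}\big\rangle\le\bar\mu\Big(\Ov{T_j(\vr)\Div\vu}-\langle T_j\rangle\Div\vu\Big).
\end{equation}

\subsection{Strong convergence}

Put
\[
O_j=\intQ\big\langle|T_j(\lambda)-T_j(\vr)|^{\gamma+1}\big\rangle=\lim_{\ep\to0}\intQ|T_j(\vr_\ep)-T_j(\vr)|^{\gamma+1}.
\]
Integrating \eqref{osc}, we get
\[
O_j\lesssim\lim_{\ep\to0}\intQ\big(T_j(\vr_\ep)-\langle T_j\rangle\big)\Div\vu_\ep\lesssim\limsup_{\ep\to0}\|T_j(\vr_\ep)-\langle T_j\rangle\|_{L^2}\lesssim O_j^{\frac1{\gamma+1}},
\]
uniformly in $j$. Thus $\sup_jO_j<\infty$.

We invoke Feireisl's theorem on oscillation defect measures \cite[Proposition 6.3]{F04}. It states that a weak limit in $L^\infty L^\gamma\times L^2W^{1,2}$ of renormalized solutions of the equation of continuity, with $\gamma>2d/(d+2)$, is again renormalized, provided that
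\[
\sup_j\limsup_{\ep\to0}\|T_j(\vr_\ep)-T_j(\vr)\|_{L^\beta((0,T)\times\Omega)}<\infty\quad\text{for some }\beta>2 .
\]
Here $\beta=\gamma+1$. Such renormalized solutions belong to $C([0,T];L^1)$, see \cite[Proposition 4.3]{F04}. So $(\vr,\vu)$ satisfies \eqref{ren}, including the initial condition.

Let $L_j(\vr)=\vr\int_1^\vr T_j(\lambda)\lambda^{-2}\,{\rm d}\lambda$. This function is affine for large $\vr$, equals $\vr\log\vr$ on $[0,j]$, and satisfies $\vr L_j'-L_j=T_j$. After an approximation near $\vr=0$, it may be used in \eqref{ren}. We do so for $\vr_\ep$ and for $\vr$, integrate in space, subtract, and let $\ep\to0$. The initial terms cancel because $\vr_{0,\ep}\to\vr_0$ in $L^1$. For a.a.\ $\tau$, \eqref{osc} then gives
\begin{align*}
\int_\Omega\big(\langle L_j\rangle-L_j(\vr)\big)(\tau)&=\int_0^\tau\!\!\int_\Omega\Big(T_j(\vr)\Div\vu-\Ov{T_j(\vr)\Div\vu}\Big)\\
&\le\int_0^\tau\!\!\int_\Omega\big(T_j(\vr)-\langle T_j\rangle\big)\Div\vu .
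\end{align*}
As $j\to\infty$, the difference $T_j(\vr)-\langle T_j\rangle$ tends to zero in $L^1$ and stays bounded in $L^{\gamma+1}$. It therefore tends to zero in $L^2$. Together with Jensen's inequality, this yields $\langle\lambda\log\lambda\rangle=\vr\log\vr$.

By strict convexity, the Young measure is a Dirac mass. Hence $\vr_\ep\to\vr$ in $L^1((0,T)\times\Omega)$, and $\Ov p=p(\vr)$ by \eqref{ym}. So \eqref{lim} is the weak form of the momentum equation in \eqref{NS}.

Finally, discard the kinetic energy of the bodies on the left of \eqref{en}. The work of $\vg$ on the bodies is $O(M^{1/2})$. The energy inequality for $(\vr,\vu)$ follows from weak lower semicontinuity and the convergence of $\mathcal E_{0,\ep}$. Theorem \ref{T} is proved. \qed

\section{Concluding remarks}\label{c}

\subsection{Optimality in the plane}

Corollary \ref{C}(i) fails for $N\approx1/r$. The example uses the fact that touching bodies may stay together in the weak formulation. It relies on the existence theorem \cite[Theorem 4.1]{F03} for one smooth body in a smooth domain, in its planar form with $\gamma>1$, cf.\ \cite[Appendix]{FRZ1}.

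Let $\Omega$ be a disc containing the segment $\Gamma=[0,1]\times\{0\}$. Choose $\vU\in C_c^\infty(\Omega;\R^2)$ with $\Div\vU=0$ and $\partial_1U^1=1$ on $\Gamma$. Put $\vg=\vU\cdot\nabla\vU-\Div\bS(\nabla\vU)$, so that $(1,\vU)$ is a steady solution of \eqref{NS}.

It is the only finite energy weak solution with these data. To see this, let $\mathbf w=\vu-\vU$ and
\[
\mathcal E_{\rm rel}=\int_\Omega\Big[\frac12\vr|\mathbf w|^2+\frac{p(\vr)-p'(1)(\vr-1)-p(1)}{\gamma-1}\Big].
\]
Test the momentum equation by $\vU$ and the equation of continuity by $|\vU|^2/2$. Combined with the energy inequality, this gives
\[
\mathcal E_{\rm rel}(\tau)+\mu\int_0^\tau\|\nabla\mathbf w\|_{L^2}^2\lesssim\int_0^\tau\Big(\mathcal E_{\rm rel}+\int_\Omega|\vr-1||\mathbf w|\Big).
\]
Splitting the last integral at $\vr=2$ bounds it by $C\mathcal E_{\rm rel}^{1/2}\|\mathbf w\|_{L^2}+C\mathcal E_{\rm rel}$. Gronwall's lemma then yields $(\vr,\vu)=(1,\vU)$.

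Now take one smooth convex body of density $1$, lying between the $\ep/2$- and $\ep$-neighbourhoods of $\Gamma$. Let it be initially at rest, with fluid data $(1,\vU)$ outside it, and let $(\vr_\ep,\vu_\ep)$ be a weak solution. Cut the body by vertical lines into $N\approx1/\ep$ pieces of diameter $r\approx\ep$ and area $v\approx\ep^2$. This does not change the class of test functions. So $(\vr_\ep,\vu_\ep)$ is also a weak solution of the $N$-body problem, with $M\approx r$.

By the trace theorem on the moving segment, the translational and angular velocities of the rod are bounded in $L^2(0,T)$. Its rigid motions therefore converge uniformly along a subsequence. In the frame of the rod, the fields $\vu_\ep$ converge weakly in $L^2W^{1,2}$, and their tangential component is constant along $\Gamma$. This property passes to the limit. Hence, for a.a.\ $t$, the tangential component of $\vu(t,\cdot)$ is constant along a unit segment $\Gamma(t)$ that moves continuously, with $\Gamma(0)=\Gamma$. For small $t$ this is false for $\vU$. The limit is thus not a finite energy weak solution of \eqref{NS}.

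\subsection{Remaining questions}

In the plane, we do not treat the borderline regime in which $Nr\to0$ more slowly than every power of $r$. In space, we do not claim that the exponent $\frac{6\gamma-9}{7\gamma-9}$ is optimal. It comes from \eqref{speed}, which allows many bodies to gather in a small and fast clump. Finally, Theorem \ref{T} concerns the fluid only and does not identify the limit trajectories of the bodies.

\end{document}
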